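# A short proof of global existence for two-dimensional compressible non-resistive MHD in critical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Hu (2014) stated a global existence and uniqueness theorem for planar compressible viscous MHD without resistivity, near a constant magnetic field, in anisotropic critical Besov spaces. We give a short proof of existence and uniqueness for a larger class of data. With the magnetic flux function as a coordinate, the global estimate needs only one product lemma and one energy computation. Hu's theorem also asserts an estimate in anisotropic Eulerian norms. We show that this estimate is false as printed. We prove it word for word in flux coordinates, and we prove an isotropic version in Eulerian coordinates.

## 1. Introduction

### The problem

On $\mathbb R^2$ consider

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
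\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u-\mathbf B\otimes\mathbf B)+\nabla\big(\tfrac13\rho^3+\tfrac12|\mathbf B|^2\big)+\mathcal Lu=0,\\
\partial_t\mathbf B=\nabla\times(u\times\mathbf B),\qquad \operatorname{div}\mathbf B=0,
\end{cases}\tag{1}
$$

where $\mathcal L=-\mu\Delta-(\lambda+\mu)\nabla\operatorname{div}$, $\mu>0$ and $\lambda+\mu\ge0$. Write $\rho=1+b$ and $\mathbf B=e_1+H$.

The data are *admissible* if at $t=0$ there is a label map $\alpha:\mathbb R^2\to\mathbb R^2$ with

$$
\rho=\det\nabla\alpha,\qquad \mathbf B=(\partial_2\alpha_2,-\partial_1\alpha_2).\tag{2}
$$

These are Hu's conditions $\rho_0\det\mathsf F_0=1$ and $\rho_0^{-1}\mathsf F_0^{-1}\mathbf B_0=e_1$ on the deformation gradient $\mathsf F=(\nabla\alpha)^{-1}$. The labels evolve by $\partial_t\alpha+u\cdot\nabla\alpha=0$, and we put $\mathcal A=\nabla\alpha-I$.

Fix a smooth $\varphi\ge0$ supported in $[\frac12,2]$ with $\sum_{q\in\mathbb Z}\varphi(2^{-q}\cdot)=1$ on $(0,\infty)$. Let $\Delta_{q,k}$ have symbol $\chi_{q,k}=\varphi(2^{-q}|\xi|)\varphi(2^{-k}|\xi_1|)$, which vanishes unless $k\le q+1$. For $r\in\{1,2\}$ set

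$$
\|f\|_{B^s_r}=\sum_q2^{qs}\big\|(\|\Delta_{q,k}f\|_2)_k\big\|_{\ell^r},\qquad
\|f\|_{\tilde B^{0,1}}=\sum_{q,k}\max(1,2^{2q-k})\|\Delta_{q,k}f\|_2 .
$$

Then $B^s:=B^s_2$ is the usual space $\dot B^s_{2,1}$. As usual, $B^0\subset L^2$, $B^1\subset C_0$, and $f\in B^2$ means $\nabla f\in B^1$. Hu's spaces are $\hat B^s:=B^s_1\subset B^s$ and $\tilde B^{0,1}\subset\hat B^0$.

A *solution* is a distributional solution of (1) such that, on bounded time intervals,

$$\rho,\mathbf B\in L^\infty_{t,x},\qquad u\in L^\infty B^0\cap L^1B^2,\qquad \mathcal A\in L^\infty B^1 .$$

Since $u\in L^1_{\rm loc}W^{1,\infty}$, the linear equations for $\rho$ and $\mathbf B$ have exactly one bounded solution. It is given by (2).

### Known results

Let $K(\xi)=\xi\otimes\xi+|\xi|^2e_2\otimes e_2$. Its eigenvalues are $\lambda_\pm=|\xi|^2\pm|\xi||\xi_2|$, with eigenvectors $\xi\pm\operatorname{sgn}(\xi_2)|\xi|e_2$. Hu takes the components of $\nabla(b+H_1)-\partial_1H$ along the unit eigenvectors and divides them by $\lambda_\pm^{1/2}$. Up to unimodular factors, the results are

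$$\hat\theta_\pm=2^{-1/2}\big(\hat b\pm|\xi||\xi_2|^{-1}\hat H_1\big).$$

His norm is

$$N=\|\mathcal A\|_{\hat B^1}+\|u\|_{\hat B^0}+\|\theta_-\|_{\tilde B^{0,1}}+\|\theta_+\|_{\hat B^0\cap\hat B^1}.$$

Because $\operatorname{div}H=0$,

$$
|\hat\theta_+|^2+|\hat\theta_-|^2=|\hat b|^2+|\hat H|^2,\qquad
\big|\sqrt2\,\hat\theta_\pm-(\hat b\pm\hat H_1)\big|\le\xi_1^2|\xi|^{-2}|\hat H|.\tag{3}
$$

Hence

$$
N\approx\|\mathcal A\|_{\hat B^1}+\|u\|_{\hat B^0}+\|(b,H)\|_{\hat B^0\cap\hat B^1}+\|\partial_1^{-1}(b-H_1)\|_{\hat B^2}.\tag{4}
$$

Theorem 2.1 of [1] states that admissible data with $N(0)$ small have a unique global solution, and that

$$
\operatorname*{ess\,sup}_tN(t)+\|u\|_{L^1\hat B^2}+\|b\|_{L^2\hat B^1}+\|H\|_{L^2\hat B^1}\le\Gamma N(0).\tag{H}
$$

Later work treats smoother data, without labels. Wu and Wu [2] assume smallness in high Sobolev norms and in $L^1$-based norms. Zhu [3] assumes only smallness in $H^3$. For the torus see [4, 5]. For the incompressible system see [6, 7] and the elementary proof in [8]. None of these results covers Hu's data, and I know of no other proof at his regularity.

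### What is proved here

We use the *flux coordinates* $z=(x_1,\alpha_2)$. Regard the displacement $w=x-\alpha$ and the velocity $v$ as functions of $(t,z)$:

$$
x=\Phi(t,z)=(z_1,z_2+w_2),\qquad \alpha\circ\Phi=(z_1-w_1,z_2),\qquad u\circ\Phi=v.\tag{5}
$$

Put $j=\det\nabla\Phi=1+\partial_2w_2$ and $g=j\,(b,H)\circ\Phi$.

**Theorem 1.** *There are $\gamma,C>0$, depending only on $\mu,\lambda$, such that the following holds for all admissible data with*

$$\varepsilon_0:=\|\mathcal A_0\|_{B^1}+\|(b_0,u_0,H_0)\|_{B^0}\le\gamma .$$

*(a) System (1) has a unique global solution. It satisfies*

$$
\|(\mathcal A,b,H)\|_{L^\infty B^1}+\|(b,u,H)\|_{L^\infty B^0\cap L^2B^1}+\|\nabla u\|_{L^1L^\infty}
+\sum_q4^q\Big(\sum_k\|\Delta_{q,k}v\|_{L^1L^2}^2\Big)^{1/2}\le C\varepsilon_0
$$

*on $(0,\infty)$, and $\|u\|_{L^1(0,T;B^2)}\le C(1+T)\varepsilon_0$ for all $T$.*

*(b) Replace $(\mathcal A,u,(b,H))$ by $(\nabla w,v,g)$ in $N$ and in* (H). *If this $N(0)$ is also at most $\gamma$, then* (H) *holds with $\Gamma=C$.*

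By (4), Hu's norm dominates $\varepsilon_0$, so (a) covers all his data. Any solution obeying (H) lies in our uniqueness class. Thus his existence and uniqueness assertions are proved in full, without the anisotropic hypotheses.

We do not prove (H) in Eulerian variables, because there it is false.

**Theorem 2.** *(a) There is a Schwartz field $\psi$ such that, for $\alpha_0=\mathrm{id}$, $u_0=\varepsilon\psi$ and all small $\varepsilon>0$, the solution has $\|\theta_-\|_{L^\infty(0,1;\tilde B^{0,1})}=\infty$.*

*(b) Let $\mathcal T$ be any one of*

$$\|\mathcal A\|_{L^\infty\hat B^1},\quad\|\theta_+\|_{L^\infty\hat B^1},\quad\|u\|_{L^1\hat B^2},\quad\|b\|_{L^2\hat B^1},\quad\|H\|_{L^2\hat B^1}.$$

*There are no $\gamma,\Gamma>0$ such that $\mathcal T\le\Gamma N(0)$ for all admissible data with $N(0)\le\gamma$.*

So six of the seven terms of (H) fail individually, and one must change either the norms or the coordinates. Theorem 1 gives both corrections. I do not decide whether the seventh term alone, the Eulerian $\|u\|_{L^\infty\hat B^0}$, obeys the printed bound.

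Hu's argument uses a diagonalisation, a hybrid space, paraproducts, four Lyapunov computations and a separate dissipation argument for $(b,H)$. It is written for $\lambda=-\mu$ and omits local existence and uniqueness. Sections 2–4 below prove Theorem 1 completely and use no result of [1]. Section 5 proves Theorem 2 and is not needed for Theorem 1.

**Credit.** The labels, the blocks $\Delta_{q,k}$ and the use of the total pressure are taken from [1]. Taking a stream function as a coordinate is von Mises' classical device, and [6] straightens field lines by Lagrangian coordinates. Blockwise energies with a cross term follow Danchin [9]. The uniqueness argument follows Danchin [10].

## 2. The equations in flux coordinates

Along a particle path $z_2$ is constant and $\dot z_1=v_1$. So the material derivative is $D_t=\partial_t+v_1\partial_1$, and $D_tw=v$.

Conversely, suppose $D_tw=v$, and define $u$ and $\alpha$ by (5). Then $D_t\Phi=v$ and $D_t(\alpha\circ\Phi)=0$. Hence $\alpha$ is transported by $u$, and (2) solves the first and third lines of (1).

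From (2) and (5),

$$
\nabla_x=\Big(\partial_1-\frac{\partial_1w_2}{j}\partial_2,\ \frac1j\partial_2\Big),\qquad
\rho\circ\Phi=\frac{1-\partial_1w_1}{j},\qquad
\mathbf B\circ\Phi=\frac{(1,\partial_1w_2)}{j}.
$$

Therefore

$$
g=Gw:=(-\operatorname{div}w,\,-\partial_2w_2,\,\partial_1w_2),\qquad
\mathcal A\circ\Phi=-\nabla w\,(\nabla\Phi)^{-1}.\tag{6}
$$

Both $\partial_1w$ and $\partial_2w_2$ are linear functions of $g$. So $\rho$, $\mathbf B$ and the coefficients of $\nabla_x$ depend on $g$ alone.

The linear part of the pressure and magnetic terms in (1) is $\nabla(b+H_1)-\partial_1H=G^*(b,H)$, and $G^*G$ has symbol $K$. Dividing the momentum equation by $\rho$, we get

$$
D_tw=v,\qquad D_tv+\mathcal Lv+Kw=f.\tag{7}
$$

Here $f$ is a finite sum of terms

$$
Q(g)\,g\,\nabla^2v,\qquad Q(g)\,\nabla g\,\nabla v,\qquad Q(g)\,g\,\nabla g,\tag{8}
$$

where $Q$ denotes rational functions regular at $0$.

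Put $U=(v,g,\nabla^2w)$. Since $[\nabla,D_t]=(\nabla v_1)\partial_1$,

$$
D_tU=(-\mathcal Lv-Kw,\ Gv,\ \nabla^2v)+F,\tag{9}
$$

where $F$ is a sum of terms (8) and terms $g\nabla v$.

Two things have been gained. The derivative $\partial_2w_1$, which has no uniform dissipation, does not occur in $F$. Also, transport is now in the direction $z_1$ only.

## 3. The global estimate

Fix $r\in\{1,2\}$ and $T>0$, and write

$$\|f\|_{p,s}=\sum_q2^{qs}\big\|(\|\Delta_{q,k}f\|_{L^p(0,T;L^2)})_k\big\|_{\ell^r}.$$

These norms depend only on $|\hat f|$. By Minkowski's inequality, $\|f\|_{L^pB^s_r}\le\|f\|_{p,s}$ when $p\ge r$.

**Lemma 3.** *For $s\in\{0,1\}$ and $1/p=1/p_1+1/p_2$,*

$$\|\hat f\|_{L^p_tL^1_\xi}\lesssim\|f\|_{p,1},\qquad\|fh\|_{p,s}\lesssim\|f\|_{p_1,1}\|h\|_{p_2,s}.$$

*Proof.* The support of $\chi_{q,k}$ has area $O(2^{q+k})$, and $\sum_{k\le q+1}2^{k/2}\lesssim2^{q/2}$. Cauchy–Schwarz gives the first bound.

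On the line, Young's inequality gives $|\int(f_1*f_2)f_3|\le|J|^{1/2}\prod\|f_i\|_2$ whenever one of the $f_i$ is supported in an interval $J$. Apply this in each frequency variable:

$$
\|\Delta_{q,k}(\Delta_{q_1,k_1}f\;\Delta_{q_2,k_2}h)\|_2\lesssim2^{(\underline q+\underline k)/2}\|\Delta_{q_1,k_1}f\|_2\|\Delta_{q_2,k_2}h\|_2 ,
$$

where $\underline q=\min(q,q_1,q_2)$ and $\underline k=\min(k,k_1,k_2)\le\underline q+1$. The left side vanishes unless, in each of the two triples, the two largest indices differ by at most $3$.

Use Hölder's inequality in time, pair with a sequence in $\ell^{r'}_k$, and sum over $k,k_1,k_2$. Bound the sequence carrying the smallest index in $\ell^\infty$. Sum the other two by Hölder's inequality, using $\ell^r\subset\ell^{r'}$. Finally sum the geometric series in $\underline k$. The resulting factor is $2^{\underline q}$.

It remains to check that $\sum_q2^{qs+\underline q}\lesssim2^{q_1+sq_2}$. If $|q_1-q_2|\le3$, this is a geometric series over $q\le q_1+6$. Otherwise there are $O(1)$ terms, each of size $2^{s\max(q_1,q_2)+\min(q_1,q_2)}\le2^{q_1+sq_2}$. ∎

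By power series, multiplication by $Q(g)$ is bounded for $\|\cdot\|_{p,0}$ and $\|\cdot\|_{p,1}$ when $\|g\|_{\infty,1}$ is small. Taking time-independent functions gives the same statements in $B^s_r$.

We work directly with the Friedrichs approximation of (7). Let $P$ be the Fourier projection onto $\{|\xi_1|\ge1/n,\ |\xi|\le n\}$, and consider

$$
\partial_tw+P(v_1\partial_1w)=v,\qquad \partial_tv+P(v_1\partial_1v)+\mathcal Lv+Kw=Pf,\qquad w,v\in PL^2.\tag{10}
$$

**Proposition 4.** *Let $(w,v)$ solve (10) on $[0,T]$, and put*

$$X=\|U\|_{\infty,0}+\|(v,g)\|_{2,1}+\|v\|_{1,2}.$$

*If $X$ is small enough, then $X\lesssim\|U(0)\|_{B^0_r}+X^2$. The constants are independent of $n$ and $T$.*

*Proof.* **Step 1: the errors.** Let $R=\operatorname{supp}\chi_{q,k}$ and

$$
S=\|\hat F\|_{L^2(R)}+\big\||\widehat{\nabla v}|*|\hat U|\big\|_{L^2(R)}+\|\widehat{\nabla v}\|_{L^1}\|\hat U\|_{L^2(R)},\qquad
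\mathcal I_{q,k}=\|\Delta_{q,k}U(0)\|_2+\int_0^TS\,dt.
$$

Since $\|g\|_{\infty,1}\lesssim X$, Lemma 3 gives

$$\|F\|_{1,0}\lesssim(\|g\|_{\infty,0}+\|g\|_{\infty,1})\|v\|_{1,2}+\|g\|_{2,1}^2\lesssim X^2 .$$

By the same lemma, the other two terms of $S$ contribute $O(\|v\|_{1,2}\|U\|_{\infty,0})$. As $R$ meets only neighbouring blocks,

$$\sum_q\|(\mathcal I_{q,k})_k\|_{\ell^r}\lesssim\|U(0)\|_{B^0_r}+X^2.$$

It therefore suffices to prove, for each block,

$$
\|\Delta_{q,k}U\|_{L^\infty L^2}+2^q\|\Delta_{q,k}(v,g)\|_{L^2L^2}+4^q\|\Delta_{q,k}v\|_{L^1L^2}\lesssim\mathcal I:=\mathcal I_{q,k}.\tag{11}
$$

**Step 2: transport.** Let $m$ be a matrix multiplier supported in $R$ with $|m|+2^k|\nabla m|\lesssim1$. Then

$$|m(\xi)-m(\eta)|\,|\eta_1|\lesssim|\xi-\eta|\,\big(1_R(\xi)+1_R(\eta)\big).$$

For $|\eta_1|\le2^{k+2}$ this is the Lipschitz bound. Otherwise $m(\eta)=0$, and $|\eta_1|\le2|\xi_1-\eta_1|$ for $\xi\in R$. Consequently $\|[m,v_1\partial_1]U\|_2\lesssim S$.

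If $m'$ is another such multiplier, integration by parts gives

$$|(v_1\partial_1mU,m'U)+(mU,v_1\partial_1m'U)|\le\|\partial_1v_1\|_\infty\|mU\|_2\|m'U\|_2\lesssim S\|mU\|_2.$$

Now $U$ solves (9) with $P$ applied to the nonlinear terms, and $P$ drops out of the inner products. So, up to an error $O\big(S(\|mU\|_2+\|m'U\|_2)\big)$, we may compute $\frac d{dt}(mU,m'U)$ from the linear system

$$\dot w=v,\qquad \dot v=-\mathcal Lv-Kw.\tag{12}$$

**Step 3: the energy.** From now on $v,w$ stand for $\Delta_{q,k}v,\Delta_{q,k}w$, and $\|\cdot\|$ is the $L^2$ norm. Put $\zeta=(\xi_1,2\xi_2)/\sqrt2$. We use three pairs $(G_l,\Pi_l)$, listed by their symbols, and three rates $\kappa_l$.

| $l$ | $G_l$ | $\Pi_l$ | $K-G_l^*G_l$ | $\kappa_l$ |
|---|---|---|---|---|
| 1 | $G$ | $I$ | $0$ | $\min(4^q,4^{k-q})$ |
| 2 | $i\zeta^\top$ | $\mathcal L^{-1}\zeta\zeta^\top/(\zeta^\top\mathcal L^{-1}\zeta)$ | $\xi_1^2\operatorname{diag}(\frac12,1)$ | $\min(4^q,1)$ |
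| 3 | $0$ | $0$ | $K$ | $4^q$ |

The quantity $G_2w$ is the block of $-(g_1+g_2)/\sqrt2$, a multiple of the linearised total pressure. Each $\Pi_l$ is smooth and homogeneous of degree $0$, and

$$G_l\Pi_l=G_l,\qquad\Pi_l^*\mathcal L\Pi_l=\Pi_l^*\mathcal L.\tag{13}$$

For a small fixed $\delta>0$, define

$$E_l^2=\|v\|^2+\|G_lw\|^2+\delta4^q\big[(\mathcal L\Pi_lw,\Pi_lw)+2(v,\Pi_lw)\big].$$

Since $\mathcal L\approx4^q$ on the block, Cauchy–Schwarz gives

$$E_l\approx\|v\|+\|G_lw\|+4^q\|\Pi_lw\|\lesssim E_1\approx\|\Delta_{q,k}U\|.$$

By (13), the derivative of $\frac12E_l^2$ along (12) is

$$-(\mathcal Lv,v)+\delta4^q\big[(v,\Pi_lv)-\|G_lw\|^2\big]-\big((K-G_l^*G_l)w,\ v+\delta4^q\Pi_lw\big).$$

Each of $v$, $G_lw$, $4^q\Pi_lw$ and $\mathcal L\Pi_lw$ has the form $mU$ of Step 2 and has norm $O(E_l)$. So along the true solution,

$$
\frac d{dt}E_l^2+c\,4^q(\|v\|^2+\|G_lw\|^2)\le CE_l\big(S+\|(K-G_l^*G_l)w\|\big).\tag{14}
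$$

We have $2^k\|w\|\lesssim\|Gw\|$ and $2^q\|\Pi_2w\|\lesssim\|G_2w\|$. Hence the dissipation in (14) is at least $c'\kappa_lE_l^2$. Dividing by $E_l$ and integrating,

$$
\sup_tE_l+\kappa_l\int_0^TE_l\lesssim\mathcal I+\int_0^T\|(K-G_l^*G_l)w\|.\tag{15}
$$

**Step 4: conclusion.** For $l=1$, (15) bounds the first term of (11). Integrating (14) then bounds the second. For the third term, use (15) with $l=1,2,3$ in turn.

- We have $\kappa_1\int E_1\lesssim\mathcal I$. If $k\ge2q$, then $\kappa_1=4^q$ and we are done. Otherwise $\kappa_1=4^{k-q}$, so $\int\|\partial_1^2w\|\lesssim\mathcal I$.
- It follows that $\kappa_2\int E_2\lesssim\mathcal I$. If $q\le0$, then $\kappa_2=4^q$ and we are done. Otherwise $\kappa_2=1$. Since $\|G_2^*G_2w\|\lesssim4^q\|\Pi_2w\|\lesssim E_2$, we get $\int\|Kw\|\lesssim\mathcal I$.
- It follows that $4^q\int E_3\lesssim\mathcal I$, and $E_3=\|v\|$.

This proves (11). ∎

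## 4. Proof of Theorem 1

We use the following textbook facts about isotropic spaces on $\mathbb R^2$ (see [11]). The algebra $B^1$ is stable under smooth functions vanishing at $0$, and its elements are multipliers of $\dot H^{1/2}$. Real interpolation gives $B^0=(\dot H^{-1/2},\dot H^{1/2})_{1/2,1}$. Finally, $|e^{-t\mathcal L(\xi)}|\le e^{-\mu t|\xi|^2}$ implies

$$
\|v\|_{L^1(0,T;B^2)}\lesssim\|v(0)\|_{B^0}+\|(\partial_t+\mathcal L)v\|_{L^1(0,T;B^0)}.\tag{16}
$$

**Lemma 5.** *Let $\Psi$ be a bi-Lipschitz diffeomorphism of $\mathbb R^2$ with $\nabla\Psi-I\in B^1$. Then $f\mapsto f\circ\Psi$ is an isomorphism of $B^0$, $B^1$ and $B^2$. The bounds depend only on $\|\nabla\Psi-I\|_{B^1}$ and the Lipschitz constants.*

*Proof.* Composition is an isomorphism of $\dot H^{1/2}$, by the double-integral form of the norm. So is its adjoint $f\mapsto(f/\det\nabla\Psi)\circ\Psi^{-1}$, because $(\det\nabla\Psi)^{\pm1}-1\in B^1$. Duality gives the claim for $\dot H^{-1/2}$, and interpolation gives it for $B^0$. The chain rule and Lemma 3 give it for $B^1$, and then for $B^2$. ∎

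**Approximate solutions.** The map $x\mapsto(x_1,\alpha_{0,2})$ has gradient $I+O(\varepsilon_0)$ in $B^1$, so it is a bi-Lipschitz diffeomorphism. Hence (5) defines $(w_0,v_0)$. By (6) and Lemmas 3 and 5, $\|U_0\|_{B^0}\lesssim\varepsilon_0$.

System (10) is an ordinary differential equation on the open subset of $PL^2$ where $\|g\|_\infty$ is small. Solve it with data $(\Delta^{-1}P\Delta w_0,Pv_0)$, so that $U^n(0)=PU_0$. Only finitely many blocks occur, so $X$ is continuous in $T$. Proposition 4 with $r=2$ and a continuity argument give

$$X\lesssim\|U_0\|_{B^0_r},\tag{17}$$

and therefore $(w^n,v^n)$ is global. If $\|U_0\|_{\hat B^0}$ is small, (17) also holds with $r=1$.

At each time, Lemma 3 gives

$$\|(\partial_t+\mathcal L)v^n\|_{B^0}\lesssim\varepsilon_0+\varepsilon_0\|v^n\|_{B^2}.$$

So by (16),

$$\|v^n\|_{L^1(0,T;B^2)}+\|\partial_tv^n\|_{L^1(0,T;B^0)}\lesssim(1+T)\varepsilon_0.\tag{18}$$

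**The limit.** On each $[0,T]$, the sequence $w^n-w^n(0)$ is bounded in $L^\infty H^2\cap W^{1,\infty}L^2$. The sequence $v^n$ is bounded in $L^2H^1\cap L^1H^2\cap W^{1,1}L^2$. The Aubin–Lions–Simon lemma [12] and interpolation give a subsequence with

$$w^n-w^n(0)\to w-w_0\ \text{ in }C_tH^1_{\rm loc},\qquad v^n\to v\ \text{ in }L^2L^2_{\rm loc}\cap L^1H^1_{\rm loc}.$$

We may also assume that $g^n\to g$ boundedly almost everywhere, and that $\nabla g^n\to\nabla g$ weak-$*$ in $L^\infty L^2$.

Integrate the first term of (8) by parts once. Then every nonlinear term in (10) converges in distributions. The projection $P$ disappears in the limit, because these terms are bounded in $L^1L^2$. Thus $(w,v)$ solves (7) with data $(w_0,v_0)$. By Fatou's lemma it satisfies (17) and the $L^1B^2$ bound in (18).

Since $\nabla w$ is small in $L^\infty B^1$, Lemma 5 applies to $\Phi(t)$ uniformly in $t$. Locally in time, $\partial_t\Phi\in L^2L^\infty$. Moreover, $v$ and $\nabla w$ have gradients in $L^2L^2$ and time derivatives in $L^1L^2$. This justifies the chain rule in Section 2, so (5) and (2) define a solution of (1).

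The estimates in (a) now follow from (6), (17), (18) and Lemmas 3 and 5. In particular, $\|\nabla u\|_{L^1L^\infty}\lesssim\|\widehat{\nabla v}\|_{L^1L^1}\lesssim\|v\|_{1,2}$.

For (b), note that $(g_2,g_3)$ is divergence free and $g_1-g_2=-\partial_1w_1$. So (4) becomes $N\approx\|U\|_{\hat B^0}$, and (17) with $r=1$ gives (H).

**Uniqueness.** For any solution, put $Y=\alpha^{-1}-\mathrm{id}$ and $V=u\circ\alpha^{-1}=\partial_tY$. By Lemma 5, $V\in L^\infty B^0\cap L^1B^2$ locally in time, and so $\nabla Y$ is continuous with values in $B^1$. By (2) and Piola's identity, the momentum equation becomes

$$\partial_tV+\mathcal LV=\operatorname{div}\big(Q_1(\nabla Y)\nabla V+Q_2(\nabla Y)\big),$$

where $Q_1,Q_2$ are rational and vanish at $0$. In particular, $V$ is continuous with values in $L^2$.

Let $(Y,V)$ be the solution constructed above. Suppose another solution $(Y',V')$ agrees with it at time $t_0$. On $J=[t_0,t_0+\tau]$ put $d=\|V-V'\|_{L^1(J;B^2)}$. Then $\|\nabla(Y-Y')\|_{L^\infty(J;B^1)}\lesssim d$. For small $\tau$, (16) and the algebra property give

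$$d\lesssim\Big(\|(\nabla Y,\nabla Y')\|_{L^\infty(J;B^1)}+\|V\|_{L^1(J;B^2)}+\tau\Big)d .$$

As $\tau\to0$, the bracket tends to a quantity of size $O(\varepsilon_0)$. Hence $d=0$ for small $\tau$. By continuity, the two solutions agree for all time. ∎

## 5. Proof of Theorem 2

Part (a) rests on the fact that products do not preserve vanishing at $\xi_1=0$. Part (b) rests on the fact that transport by $u_2\partial_2$ does not preserve localisation in $\xi_1$. Compare Lemmas 3.1 and 3.2 of [1].

We work on $0\le t\le1$. Both examples are families of data with $N(0)=O(\varepsilon)$, for which $(b_0,u_0,H_0)/\varepsilon$ converges in $L^2$ to Schwartz functions.

Put $W=(b,u,H)$. By Theorem 1, the products $W\nabla W$, $(b,H)\nabla^2u$ and $\nabla(b,H)\nabla u$ are $O(\varepsilon^2)$ in $L^1L^2$. The linearised system

$$\partial_t(\bar b,\bar H)=G\bar u,\qquad\partial_t\bar u+\mathcal L\bar u+G^*(\bar b,\bar H)=0\tag{19}$$

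generates a contraction semigroup on $L^2$. Hence $W/\varepsilon$ converges in $L^\infty L^2$ to the smooth solution of (19) with the limiting data.

### Part (a)

The function $s=b-H_1$ vanishes at $t=0$. By (1),

$$\partial_ts+\partial_1(\rho u_1)+\partial_2(su_2+H_2u_1)=0.$$

Suppose $\theta_-\in L^\infty\tilde B^{0,1}$ along a sequence $\varepsilon\to0$. By (3), $\partial_1^{-1}\Delta s\in L^\infty L^2$.

Fix a real Schwartz function $h\ne0$ on $\mathbb R$ whose Fourier transform vanishes near $0$. Test the equation with $\phi_L=e^{-x_1^2/L^2}h(x_2)$. We have

$$\|\partial_1\phi_L\|_2+\|\Delta^{-1}\partial_1\phi_L\|_2=O(L^{-1/2}),$$

so the first two terms disappear as $L\to\infty$. What remains is

$$\int_0^t\!\!\int(su_2+H_2u_1)\,h'(x_2)\,dx\,dt'=0.$$

Divide by $\varepsilon^2$ and let $\varepsilon\to0$. The same identity then holds for the solution of (19) with data $(0,\psi,0)$. Differentiate it twice at $t=0$, using $\partial_t\bar s=-\partial_1\bar u_1$ and $\partial_t\bar H_2=\partial_1\bar u_2$. This gives

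$$2\int\psi_1\,\partial_1\psi_2\;h'(x_2)\,dx=0.$$

That is false for $\psi_2=e^{-|x|^2}$ and $\psi_1=h'(x_2)\partial_1\psi_2$. ∎

### Part (b)

Suppose $\mathcal T\le\Gamma N(0)$ for all small admissible data. Let

$$\|a\|_*=\sum_k\|\varphi(2^{-k}|\partial_1|)a\|_2\le\|a\|_{\hat B^0}.$$

This norm is weakly lower semicontinuous on $L^2$. It is unchanged by unimodular factors depending only on $x_2$. It is also unchanged by $a\mapsto Ma(M\,\cdot)$ when $M$ is a power of $2$.

**The data.** Fix such an $M$, a number $\sigma>1/\mu$, and functions $a,\eta$ with Fourier transforms in $C_c^\infty$ and $\eta$ real. Put $\Lambda=M/\varepsilon$ and

$$u_0=\varepsilon\sigma\eta\,e_2,\qquad\alpha_0=x+\varepsilon\big(\eta-2\Lambda^{-2}\operatorname{Re}(ae^{i\Lambda x_2})\big)e_2 .$$

Then $b_0=H_{0,1}$. So (4) gives $N(0)\lesssim\varepsilon(\|a\|_*+C_{\eta,\sigma})$ for small $\varepsilon$.

**Envelopes.** For a family $f=f_\varepsilon$, let $[f]$ be the limit of $\varepsilon^{-1}e^{-i\Lambda x_2}f$ against test functions in $C_c^\infty([0,1)\times\mathbb R^2)$. Along a subsequence, $m=[\partial_2b]$ and $m'=[\partial_2H_1]$ exist as weak-$*$ limits in $L^\infty L^2$.

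If $f=O(\varepsilon)$ in $L^1H^1$, integration by parts gives $[f]=[\partial_1f]=0$. Likewise $[\partial_tu_2]=0$. With $\nu=\lambda+2\mu$, the second component of the momentum equation and (3) therefore give

$$\nu[\partial_2^2u_2]=m+m'=\sqrt2\,[\partial_2\theta_+].$$

Both $y=\partial_2b$ and $y=\partial_2H_1$ satisfy $\partial_ty+\operatorname{div}(uy)=-\partial_2^2u_2$, up to terms with zero envelope. Also $\Lambda u_2\to M\bar u_2$ strongly in $L^\infty L^2$. Hence

$$(\partial_t+iM\bar u_2)m=(\partial_t+iM\bar u_2)m'=-(m+m')/\nu,\qquad m(0)=m'(0)=a .$$

Thus

$$m=m'=e^{-2t/\nu}e^{-iM\beta}a,\qquad\beta(t,x)=\int_0^t\bar u_2(t',x)\,dt'.$$

Recall that $\mathcal A_{22}=H_1$. So each choice of $\mathcal T$ controls $\int_0^1\|f\|_*\,dt$ for one of $f=\partial_2H_1$, $\partial_2\theta_+$, $\partial_2^2u_2$, $\partial_2b$. In every case $[f]$ is a fixed nonzero multiple of $m$. Lower semicontinuity gives

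$$\int_0^1\|e^{-iM\beta(t)}a\|_*\,dt\le C\Gamma\|a\|_*.\tag{20}$$

Here we removed $C_{\eta,\sigma}$ by applying the inequality to large multiples of $a$, on which $\beta$ does not depend. The constant $C$ is independent of $a,\eta,\sigma,M$.

**The contradiction.** Apply (20) to $Ma(M\,\cdot)$, rescale, and let $M\to\infty$. Since $M(\beta(t,x/M)-\beta(t,0))\to\nabla\beta(t,0)\cdot x$, Fatou's lemma gives

$$\int_0^1\|e^{-i\omega(t)x_1}a\|_*\,dt\le C\Gamma\|a\|_*,\qquad\omega(t)=\partial_1\beta(t,0).$$

Put $\kappa^2=\sigma^2/(\mu\sigma-1)$ and $\eta_0=\kappa^{-1}\sin\kappa x_1$. Then

$$\bar b=0,\qquad\bar u=\sigma e^{-\sigma t}\eta_0\,e_2,\qquad\bar H=-e^{-\sigma t}\partial_1\eta_0\,e_2$$

solves (19), and for this solution $\omega(t)=1-e^{-\sigma t}$.

Take $\eta=\vartheta(x/L)\eta_0$, with $\vartheta$ real, $\hat\vartheta\in C_c^\infty$ and $\vartheta(0)=1$. The propagator of (19) has a continuous symbol, so $\omega(t)\to1-e^{-\sigma t}$ as $L\to\infty$. Let $L\to\infty$ and then $\sigma\to\infty$. Fatou's lemma yields

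$$\|e^{-ix_1}a\|_*\le C\Gamma\|a\|_*\qquad\text{whenever }\hat a\in C_c^\infty.$$

Finally, let $\hat a$ be a sum of $n$ bumps of unit $L^2$ norm, the $l$-th supported in $\{4^{-l}\le\xi_1-1\le2\cdot4^{-l}\}$. The left side is $\gtrsim n$ and the right side is $O(\sqrt n)$, which is impossible for large $n$. ∎
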